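\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{assumption}{Standing assumption}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\ID}{\mathbb D}
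\newcommand{\eps}{\varepsilon}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The process of a nonlinear Dirichlet form]{The Markov process of a regular nonlinear Dirichlet form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Markov process with c\`adl\`ag paths for every regular nonlinear Dirichlet form that is uniformly convex and uniformly smooth. Its law is a nonlinear expectation, which is uniquely determined by the form. Local forms have continuous paths, a set has capacity zero if and only if the process avoids it, and equilibrium potentials are hitting probabilities.
\end{abstract}

\maketitle

\section{Introduction}

Fukushima \cite{Fuk71} proved that every regular Dirichlet form belongs to a Markov process with c\`adl\`ag paths. Under this correspondence locality becomes continuity of paths, sets of capacity zero become sets that are never visited, and equilibrium potentials become hitting probabilities, see \cite{FOT}.

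The nonlinear Dirichlet forms of Cipriani and Grillo \cite{CG03} are the convex functionals on $L^2$ whose gradient flow $(T_t)$ preserves order and contracts the supremum norm. Their potential theory and criticality theory were developed by Claus \cite{Cla23} and by Schmidt and Zimmermann \cite{SZ}. The introduction of \cite{SZ} singles out the lack of an associated process as the main gap in the theory. This is the problem we address.

Two kinds of processes have been attached to nonlinear evolutions. The first are McKean--Vlasov processes. Barbu, Rehmeier and R\"ockner \cite{BRR24} construct one from the Barenblatt solutions of the $p$-Laplace equation on $\R^d$ for $p>2$, and Barbu and R\"ockner \cite{BR26} treat compactly supported Lipschitz data for $p\geq 4$. These constructions rest on explicit formulas or second order estimates, and the evolution alone does not determine such a process \cite{ABR26}. The second kind are Markov processes under a nonlinear expectation in the sense of Peng \cite{Pen05}. They include the nonlinear L\'evy processes of \cite{DKN20}, and they are determined by their semigroup. Extension theorems and a theory on path space are available for convex expectations \cite{DKN18,CK25}. However, the flow of a symmetric nonlinear Dirichlet form consists of odd maps, so it is convex only when it is linear. There are also discrete games for specific equations involving the $p$-Laplacian, see e.g. \cite{PS08,TFR26}.

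In this text we construct a process of the second kind for every regular nonlinear Dirichlet form that is uniformly convex and uniformly smooth in the sense of Definition~\ref{def:uniform}. The class contains all regular bilinear Dirichlet forms and the energies of $p$-Laplacians, $p(\cdot)$-Laplacians and fractional $p$-Laplacians in the whole range $1<p<\infty$. We show that the Markovian nonlinear expectation with $\IE_x[f(\omega_t)]=T_tf(x)$ is tight on the space of c\`adl\`ag paths absorbed at a cemetery, and on continuous paths if the form is local (Theorem~\ref{thm:main}). In particular, it satisfies a monotone convergence theorem on these spaces (Corollary~\ref{cor:daniell}). We then characterize sets of capacity zero (Theorem~\ref{thm:polar}), equilibrium potentials and criticality (Theorem~\ref{thm:hitting}) through the process. Reflexivity and the $\Delta_2$-condition, which suffice for all results of \cite{SZ}, do not suffice here, even on a space with two points (Example~\ref{ex:counter}).

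The finite-dimensional distributions are given by Peng's recursion, and the work lies in the regularity of paths. No dominating sublinear expectation is at hand. Hence an event of small probability might still have a large effect on the expectation of another functional, and we cannot simply add up exceptional events. We remove them one at a time, each by a small perturbation of the nonlinear martingale that dealt with the previous ones. Two estimates make this possible. The first compares parabolic potentials lying over different solutions (Lemma~\ref{lem:comparison}), and the second replaces Doob's upcrossing inequality (Lemma~\ref{lem:crossing}). We borrow the language of hedging from game-theoretic probability \cite{SV19}. Our parabolic capacity is modeled on Pierre's \cite{Pie83}, and the use of stopping times to obtain compactness follows Aldous \cite{Ald78}.

For nonlinear $(T_t)$ the law of the process is not additive, and we make no claim about McKean--Vlasov representations. Our statements hold for almost every starting point. We do not treat quasi-every starting point or the strong Markov property.

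Section~\ref{sec:setting} introduces the process and states the existence theorem. Sections~\ref{sec:parabolic} and~\ref{sec:hedging} contain the analytic and the probabilistic tools. In Section~\ref{sec:paths} we prove the existence theorem and relate the process to potential theory. Examples follow in Section~\ref{sec:examples}, and some elementary inequalities are collected in Appendix~\ref{app:uniform}.

\section{Regular forms and their nonlinear expectations}\label{sec:setting}

Let $X$ be a locally compact separable metric space and let $\mu$ be the completion of a Radon measure of full support. By $\as{\cdot,\cdot}$ and $\av{\cdot}$ we denote the inner product and the norm of $L^2(\mu)$, and by $\av{\cdot}_*$ the norm of $L^2(\mu)+L^\infty(\mu)$. We fix a metric $d$ on the one-point compactification $X_\dagger=X\cup\{\dagger\}$.

\subsection{Uniform and regular forms}

As in \cite{SZ}, a {\em nonlinear Dirichlet form} is a lower semicontinuous convex functional $\cE\colon L^2(\mu)\to[0,\infty]$ such that
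$$\cE(f+\Phi g)+\cE(f-\Phi g)\leq\cE(f+g)+\cE(f-g)$$
for all $f,g$ and all normal contractions $\Phi\colon\R\to\R$. We always assume $\cE(0)=0$ and $\cE(-f)=\cE(f)$. We write $V=\{\cE<\infty\}$ and $\cE_1=\cE+\frac12\av{\cdot}^2$.

\begin{definition}[Uniform forms]\label{def:uniform}
We call $\cE$ {\em uniform} if it satisfies the $\Delta_2$-condition $\cE(2f)\leq K\cE(f)$ and if for each $\kappa>0$ there are $\lambda\in(0,1]$ and $C_\kappa>0$ such that for all $f,g\in V$
\begin{gather}
\cE(f+\lambda g)+\cE(f-\lambda g)-2\cE(f)\leq\kappa\lambda\,(\cE(f)+\cE(g)),\label{eq:smooth}\\
\cE(g)\leq\kappa\,\cE(f)+C_\kappa\big(\cE(f+g)+\cE(f-g)-2\cE(f)\big).\label{eq:convex}
\end{gather}
\end{definition}

These inequalities express uniform smoothness and uniform convexity. For uniform $\cE$ the space $V$ is a reflexive Banach space with norm $\av{\cdot}+\av{\cdot}_L$, where $\av{f}_L=\inf\{\lambda>0\mid\cE(f/\lambda)\leq1\}$. A sequence is bounded, or tends to zero, in $V$ if and only if its values under $\cE_1$ do. The directional derivative $\cE'(f,h)$ is linear in $h$, and we let
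$$B(f,g)=\cE'(f,f-g)-\cE'(g,f-g)\geq0.$$
The properties of $V$, $\cE'$ and $B$ that we need are proven in Lemma~\ref{lem:uniform}. Constants named $C$ or $C_\kappa$ depend only on $\cE$ and on the index.

\begin{definition}[Regular and local forms]
A uniform form $\cE$ is {\em regular} if $\cC=V\cap C_c(X)$ is dense in $V$ and uniformly dense in $C_c(X)$. It is {\em local} if
$$\cE(f+g+h)+\cE(f)=\cE(f+g)+\cE(f+h)$$
for all $f\in V$ and all $g,h\in\cC$ with disjoint supports.
\end{definition}

For bilinear forms these are the usual notions.

\begin{assumption}
Up to the end of Section~\ref{sec:paths}, $\cE$ is a uniform and regular nonlinear Dirichlet form.
\end{assumption}

The gradient flow $(T_t)$ of $\cE$ consists of odd order preserving maps on $L^2(\mu)$ that contract $L^2$- and $L^\infty$-distances \cite{CG03}. For $f\in V$ the curve $u(t)=T_tf$ is absolutely continuous in $L^2(\mu)$, it satisfies $\as{\dot u,\cdot}=-\cE'(u,\cdot)$ on $V$ for a.e.\ $t$, and $t\mapsto\cE(u(t))$ is continuous and decreasing \cite[Chapter~III]{Bre73}. By Lemma~\ref{lem:uniform}~(c) the curve is continuous in $V$.

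\subsection{The nonlinear expectation}

Let $\cV$ be the space of bounded measurable functions on $X_\dagger$ that vanish at $\dagger$ and whose class lies in $V$. We regard $\cC$ as a subspace of $\cV$. Since $|c+f|-|c|$ is a normal contraction of $f$, the spaces $\R+\cV$ and $\R+\cC$ are vector lattices. The second is dense in $C(X_\dagger)$, so it contains a Urysohn function for any two disjoint closed sets. The uniform closure $\cA$ of $\R+\cV$ is an algebra containing $C(X_\dagger)$.

We fix a positive linear lifting $\Lambda$ of $L^\infty(\mu)$ with $\Lambda1=1$, see \cite{IT69}. For $t>0$ and $f\in\R+\cV$ we let
$$P_tf=f(\dagger)+\Lambda T_t(f-f(\dagger))\text{ on }X,\qquad P_tf(\dagger)=f(\dagger),$$
and $P_0f=f$. This is a semigroup of odd maps that commute with the addition of constants. They preserve order, because $f\leq g+c$ with $c\geq0$ implies $T_tf\leq T_t(f\vee g)\leq T_tg+c$. Hence they are contractions for the supremum norm and extend to $\cA$.

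Let $\ID$ be the Skorokhod space of c\`adl\`ag paths $\omega\colon[0,\infty)\to X_\dagger$, and let $\cA_n$ be the uniform closure of the $n$-fold tensor power of $\cA$. For $0=t_0<\dots<t_n$ and $F(\omega)=f_n(\omega_{t_0},\dots,\omega_{t_n})$ with $f_n\in\cA_{n+1}$ we define, following \cite{Pen05},
\begin{equation}\label{eq:recursion}
f_k(x_0,\dots,x_k)=P_{t_{k+1}-t_k}[f_{k+1}(x_0,\dots,x_k,\cdot)](x_k),\qquad\IE_xF=f_0(x).
\end{equation}
Representing $\cA$ as $C(Y)$ with $Y$ compact, we have $\cA_n=C(Y^n)$, which shows $f_k\in\cA_{k+1}$. By the semigroup law $\IE_xF$ does not change when further times are inserted. Each $\IE_x$ is odd and order preserving and satisfies $\IE_x(F+c)=\IE_xF+c$. We have $\IE_x[f(\omega_t)]=P_tf(x)$ and the {\em Markov property}
$$\IE_xF=\IE_x\Big[\IE_{x_k}\big[f_n(x_0,\dots,x_k,\omega_{t_{k+1}-t_k},\dots,\omega_{t_n-t_k})\big]\Big|_{x_0=\omega_{t_0},\dots,x_k=\omega_{t_k}}\Big].$$
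Conversely, these two properties force \eqref{eq:recursion}. We write $\IE F$ for the function $x\mapsto\IE_xF$. The sections of each $f_k$ form a separable subset of $\cA$, so the class of $\IE F$ does not depend on $\Lambda$. As $(T_t)$ determines $\cE$, the form and the expectation determine each other.

For $S\subseteq[0,\infty)$ let $\cH_S$ be the space of functions $f(\omega_{t_1},\dots,\omega_{t_n})$ with $t_i\in S$ and $f\in C(X_\dagger^n)$, and let $\cH=\cH_{[0,\infty)}$.

\begin{definition}[Tightness]\label{def:tight}
We say that $\IE$ is {\em tight on} $\Omega_0\subseteq\ID$ if for all countable $S\subseteq[0,\infty)$, all $F\in\cH_S$ and all $M,\delta>0$ there is a compact set $\cK\subseteq\Omega_0$ of paths without jumps in $S$ such that
$$\av{(\IE G-\IE F)_+}_*\leq\delta$$
for all $G\in\cH_S$ with $G\leq F+M$ on $\ID$ and $G\leq F$ on $\cK$.
\end{definition}

Let $\zeta(\omega)=\inf\{t\mid\omega_t=\dagger\text{ or }\omega_{t-}=\dagger\}$ and
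\begin{align*}
\Omega&=\{\omega\in\ID\mid\omega_t=\dagger\text{ for all }t\geq\zeta(\omega)\},\\
\Omega_c&=\{\omega\in\Omega\mid\omega\text{ is continuous on }[0,\zeta(\omega))\}.
\end{align*}
The following theorem is our main result. Its proof is completed in Section~\ref{sec:paths}.

\begin{theorem}[Existence of the process]\label{thm:main}
Let $\cE$ be a uniform and regular nonlinear Dirichlet form. Then $\IE$ is tight on $\Omega$. If $\cE$ is local, then $\IE$ is tight on $\Omega_c$.
\end{theorem}

\begin{corollary}[Monotone convergence]\label{cor:daniell}
Let $\IE$ be tight on $\Omega_0$ and let $S$ be countable. For $\mu$-a.e.\ $x$ the following holds. If $F,F_n\in\cH_S$ and $(F_n)$ is decreasing with $\inf_nF_n\leq F$ on $\Omega_0$, then $\inf_n\IE_xF_n\leq\IE_xF$. In particular, $\IE_xF$ depends only on $F|_{\Omega_0}$, and $\IE_x$ is continuous along sequences in $\cH_S$ that converge monotonically on $\Omega_0$ to an element of $\cH_S$.
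\end{corollary}

\begin{proof}
It suffices to treat $F$ from a countable dense subset of $\cH_S$. Let $M,j\in\N$ and choose $\cK$ for $\delta=1/j$. The functions $G$ admitted in Definition~\ref{def:tight} form a separable set that is stable under maxima. Hence $u_j=\sup_G\IE G$ is the limit of an increasing sequence and $\av{(u_j-\IE F)_+}_*\leq1/j$. So $\inf_ju_j\leq\IE F$ outside a null set depending only on $F$ and $M$. If $F_1\leq F+M$ and $\eps>0$, then by Dini's theorem $F_n-\eps$ is admitted for large $n$. Thus $\inf_n\IE F_n\leq u_j$ everywhere. The remaining claims follow by taking successive minima and using that $\IE_x$ is odd.
\end{proof}

\begin{remark}
For bilinear $\cE$ the functionals $\IE_x$ are linear. If $S$ is dense, the corollary and the Daniell--Stone theorem turn them into probability measures on $\Omega$. For a.e.\ $x$ these are the laws of the Hunt process with transition semigroup $(T_t)$.
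\end{remark}

\section{Parabolic potential theory}\label{sec:parabolic}

In this section we measure the size of perturbations of solutions. Time runs backwards, as in \eqref{eq:recursion}. A {\em grid} is a finite subset of $[0,\infty)$ containing $0$. A statement holds {\em for all fine grids} if it holds for all grids containing a certain grid.

\subsection{Piecewise solutions and potentials}

A {\em field} is a map $w\colon[0,\infty)\to\cV$ that vanishes for large times and satisfies $\sup_t\cE(w(t))<\infty$. For piecewise continuous fields we let $I(w)=\int_0^\infty\cE(w(t))\,dt$. A field $v$ is a {\em piecewise solution} with grid $\{t_0<\dots<t_n\}$ if
$$v(t)=P_{t_{k+1}-t}v(t_{k+1})\text{ for }t_k<t<t_{k+1},\qquad v(t)=0\text{ for }t>t_n.$$
We let $v(t_k+)=P_{t_{k+1}-t_k}v(t_{k+1})$, $v(t_n+)=0$ and $v(t+)=v(t)$ off the grid. The {\em jumps} of $v$ are $Dv(t)=v(t)-v(t+)$. None of this changes if the grid is enlarged, and we extend the notation linearly.

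Let $z=a-v$ be a difference of piecewise solutions, and let $r$ be a field that is left-continuous and piecewise absolutely continuous in $L^2(\mu)$. Differentiating $\as{z,r}$ gives
\begin{multline}\label{eq:parts}
\sum_{t\geq s}\big(\as{Dz(t),r(t)}+\as{z(t+),Dr(t)}\big)\\
=\as{z(s),r(s)}+\int_s^\infty\big(\cE'(a,r)-\cE'(v,r)+\as{z,\dot r}\big)dt.
\end{multline}
For $r=z$ this reads
\begin{equation}\label{eq:energy}
\frac12\sum_{t\geq s}\as{Dz(t),z(t)+z(t+)}=\frac12\av{z(s)}^2+\int_s^\infty B(a,v)\,dt.
\end{equation}

\begin{definition}[Potentials]
Let $v$ be a piecewise solution. A field $z$ is a {\em potential over} $v$ if $v+z$ is a piecewise solution and $Dz\geq0$. Its {\em cost} is
$$c(z|v)=\frac12\av{z(0)}^2+\int_0^\infty B(v+z,v)\,dt.$$
\end{definition}

Potentials are nonnegative. By \eqref{eq:energy} they satisfy $\frac12\av{z(s)}^2\leq c(z|v)\leq\sum_t\as{Dz(t),z(t)}$, and by \eqref{eq:A3}
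\begin{equation}\label{eq:Iz}
I(z)\leq\kappa I(v)+C_\kappa c(z|v),\qquad I(v+z)\leq C(I(v)+c(z|v)).
\end{equation}
For $v=0$ we have $I(z)\leq c(z|0)\leq C(\av{z(0)}^2+I(z))$.

Given a field $r$ and a grid $\pi$, we define the potential $z=R_v^\pi r$ over $v$ backwards in time by $z(t)=z(t+)\vee r(t)$ for $t\in\pi$ and $Dz(t)=0$ for $t\notin\pi$. It is the smallest potential over $v$ that dominates $r$ at the times in $\pi$, and $z(t)=r(t)$ on $\{Dz(t)>0\}$.

\begin{lemma}[Comparison of potentials]\label{lem:comparison}
Let $z$ be a potential over $v$ and let $z'$ be a potential over $v'$. Assume that $z(t)\leq z'(t)$ a.e.\ on $\{Dz(t)>0\}$ for all $t$. Then for each $\kappa>0$
$$c(z|v)\leq\kappa(I(v)+I(v'))+C_\kappa c(z'|v').$$
\end{lemma}

\begin{proof}
Write $c,c'$ for the costs and $J=I(v)+I(v')$. We have $c\leq\sum_t\as{Dz(t),z'(t)}$ and $\as{z(t+),Dz'(t)}\geq0$. So \eqref{eq:parts} yields
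\begin{multline*}
c\leq\as{z(0),z'(0)}+\int\big(\cE'(v+z,z')-\cE'(v,z')\big)dt\\
+\int\big(\cE'(v'+z',z)-\cE'(v',z)\big)dt.
\end{multline*}
The first term is at most $\kappa c+C_\kappa c'$. By \eqref{eq:A1} and \eqref{eq:Iz} the second is at most $C\kappa(J+c)+C_\kappa(\kappa'J+C_{\kappa'}c')$, where $\kappa'>0$ is arbitrary. By \eqref{eq:A2} and \eqref{eq:Iz} the third is at most $C\kappa(J+c)+C_\kappa c'$. We choose first $\kappa$ and then $\kappa'$ small and absorb $c$.
\end{proof}

\subsection{Capacity and tame fields}

The {\em capacity} of a field $r$ is
$$\Cp(r)=\sup_\pi\inf\{c(z|0)\mid z\text{ potential over }0,\ z(t)\geq|r(t)|\text{ a.e.\ for all }t\in\pi\}.$$

\begin{lemma}[Basic properties of the capacity]\label{lem:cap}
\begin{enumerate}[(a)]
\item For each $\kappa>0$, each field $r$ and each potential $z$ over $v$ we have
$$c(R_v^\pi r|v)\leq\kappa I(v)+C_\kappa\Cp(r),\qquad\Cp(z)\leq\kappa I(v)+C_\kappa c(z|v).$$
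\item $\Cp(r+r')\leq C(\Cp(r)+\Cp(r'))$ and $\av{r(0)}^2\leq2\Cp(r)$.
\item Let $r$ be absolutely continuous on $[0,T]$ and zero afterwards. Let $0\leq\eta\leq1/2$ and assume $|\int_0^T\as{z,\dot r}dt|\leq\eta(1+c(z|0))$ for all potentials $z$ over $0$. Then
$$\Cp(r)\leq C(\av{r(0)}^2+I(r)+\eta).$$
In particular, $\Cp(1_{[0,T]}f)\leq C(1+T)\cE_1(f)$ for $f\in\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Apply Lemma~\ref{lem:comparison} to $R_v^\pi r$ and to $R_0^\pi z$.

(b): Let $z,z'$ be potentials over $0$. Then $z+R_z^\pi z'$ is a potential over $0$ that dominates $z+z'$ on $\pi$. By Lemma~\ref{lem:comparison} and \eqref{eq:Iz} its cost is at most $C(c(z|0)+c(z'|0))$. The second inequality is clear.

(c): Let $z=R_0^\pi r$ and $c=c(z|0)$. Since $z(T+)=0$, \eqref{eq:parts} and \eqref{eq:A1} give
$$c\leq\sum_t\as{Dz(t),r(t)}\leq\frac c4+C(\av{r(0)}^2+I(r))+\eta(1+c).$$
This bounds $\Cp(r_+)$, and the same argument applies to $-r$.
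\end{proof}

We call a field $r$ {\em $\eta$-small} if $\Cp((|r|-\eta)_+)\leq\eta$. The sum of two $\eta$-small fields is $C\eta$-small. A {\em step field} is a finite sum $1_{\{0\}}f_0+\sum_j1_{(s_{j-1},s_j]}f_j$ with $f_j\in\cV$.

\begin{definition}[Tame fields]
A field $w$ is {\em tame} if for each $\eta>0$ there is a step field $w'$ such that $w-w'$ is $\eta$-small.
\end{definition}

By Lemma~\ref{lem:cap}~(c) the values of $w'$ can be taken from any subset of $\cV$ that is dense with respect to the norm of $V$. Tame fields are stable under pointwise Lipschitz operations that preserve fields and step fields. This covers all sums, lattice operations and truncations used below.

For a field $w$ and a grid $\rho$ let $w^\rho$ be the piecewise solution with grid $\rho$ that equals $w$ on $\rho$. As the flow decreases $\cE$,
\begin{equation}\label{eq:riemann}
I(w^\rho)\leq\sum_k(t_{k+1}-t_k)\,\cE(w(t_{k+1})),\qquad\rho=\{t_0<\dots<t_n\}.
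\end{equation}
In particular, $I(w^\rho)$ is bounded uniformly in $\rho$.

\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $v$ be a piecewise solution, let $w$ be tame and let $\eta>0$.
\begin{enumerate}[(a)]
\item $v$ is tame.
\item $w^\rho-w$ is $\eta$-small for all fine grids $\rho$.
\item The {\em residual} $(w-R_v^\rho w)_+$ is $\eta$-small for all fine grids $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD$ consist of all $g\in\cV$ with $\sup_{t>0}t^{-1}\av{T_tg-g}_\infty<\infty$. We first show that $\cD$ is dense in $\cV$. Let $f\in\cV$ and $J_\lambda=(1+\lambda\partial\cE)^{-1}$. Then $g=J_\lambda f$ has the bounded subgradient $\xi=(f-g)/\lambda$. From $g=J_h(g+h\xi)$ we get $\av{J_hg-g}_\infty\leq h\av{\xi}_\infty$, and $T_tg=\lim_nJ_{t/n}^ng$ gives $g\in\cD$. Moreover, $J_\lambda f\to f$ in $V$ as $\lambda\to0$, by Lemma~\ref{lem:uniform}~(c).

(a): It suffices to treat $v_f(t)=1_{[0,T]}(t)P_{T-t}f$. For $g\in\cD$ the field $v_g$ is Lipschitz on $[0,T]$ with values in $L^\infty(\mu)$, hence tame. Furthermore, $|v_f-v_g|\leq v_{f\vee g}-v_{f\wedge g}$. By \eqref{eq:energy} the right side is a potential over $v_{f\wedge g}$ of cost $\frac12\av{f-g}^2$. So Lemma~\ref{lem:cap}~(a) shows $\Cp(v_f-v_g)\to0$ as $g\to f$ in $V$.

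(b): Let $\beta>0$. Choose a step field $y$ with values in $\cD$ such that $s=(|w-y|-\beta)_+$ has capacity at most $\beta$. For all fine $\rho$ we have $\sup_t\av{y^\rho(t)-y(t)}_\infty\leq\beta$. The inequalities
$$\pm y^\rho\leq\pm w^\rho+R^\rho_{\pm w^\rho}s+\beta$$
hold on $\rho$, and hence at all times. By Lemma~\ref{lem:cap}~(a) and \eqref{eq:riemann}, $\Cp(R^\rho_{\pm w^\rho}s)\to0$ as $\beta\to0$, uniformly in $\rho$. Now write $w^\rho-w=(w^\rho-y^\rho)+(y^\rho-y)+(y-w)$.

(c): If $\rho$ contains the grid of $v$, then $v+R_v^\rho w\geq(v+w)^\rho$ at all times. Apply (b) to $v+w$.
\end{proof}

\subsection{Two perturbations}

A {\em crossing pair} consists of $\varphi,\psi\in\cC$ with values in $[0,1]$ such that $\psi=1$ near $\supp\varphi$. The potentials in the next lemma will pay the amount $\eps$ whenever a path passes from $\{\psi=0\}$ to $\{\varphi=1\}$. The point is that their cost is small regardless of the number of payments.

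\begin{lemma}[Crossings]\label{lem:crossing}
Fix a crossing pair and $L,M,T>0$. Let $v$ be a piecewise solution with $I(v)\leq L$. For $\eps>0$, $N\in\N$ and grids $\rho_0,\dots,\rho_{2N-1}$ let $z_{2N}=0$ and
$$z_j=\begin{cases}R_v^{\rho_j}\big(1_{[0,T]}((z_{j+1}+\eps)\wedge M\varphi)\big)&\text{if $j$ is even,}\\ R_v^{\rho_j}\big(z_{j+1}\wedge M(1-\psi)\big)&\text{if $j$ is odd.}\end{cases}$$
Then $z_j\leq M$, and $c(z_j|v)\to0$ as $\eps\to0$, uniformly in $v$, $N$, $j$ and the grids.
\end{lemma}

\begin{proof}
Let $\rho=[0,T]\cap\bigcup_j\rho_j$. We define potentials $y,y'$ over $v$ that jump only at times $t\in\rho$, where
\begin{align*}
y(t)&=y(t+)\vee\big((y'(t+)+\eps)\wedge M\varphi\big),\\
y'(t)&=y'(t+)\vee\big(y(t+)\wedge M(1-\psi)\big).
\end{align*}
The inequalities $0\leq y'\leq y\leq M$ and $y\leq y'+\eps$ are preserved by the jumps and by the flow, so they always hold. The jumps of $y$ occur in $\{\varphi>0\}$ and those of $y'$ in the disjoint set $\{\psi<1\}$. Therefore $y\geq(y'+\eps)\wedge M\varphi$ and $y'\geq y\wedge M(1-\psi)$ on $\rho$. By downward induction $z_j\leq y$ for even $j$ and $z_j\leq y'$ for odd $j$. In view of Lemma~\ref{lem:comparison} it remains to show $c(y|v)\to0$.

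Let $m=\sum_t\av{Dy(t)}_1$, which is finite. From \eqref{eq:energy} and $0\leq y-y'\leq\eps$ we obtain
$$c(y|v)\leq Mm,\qquad\int B(v+y,v+y')\,dt\leq\eps m.$$
Choose $\chi\in\cC$ with $\chi=1$ on $\{\varphi>0\}$ and $\chi=0$ on $\{\psi<1\}$. Then $m=\sum_t\as{D(y-y')(t),\chi}$. We apply \eqref{eq:parts} with $r=1_{[0,T]}\chi$, and then \eqref{eq:A2} and \eqref{eq:Iz}:
\begin{align*}
m&=\as{y(0)-y'(0),\chi}+\int_0^T\big(\cE'(v+y,\chi)-\cE'(v+y',\chi)\big)dt\\
&\leq\eps\av{\chi}_1+\kappa\big(C(L+Mm)+T\cE(\chi)\big)+C_\kappa\eps m.
\end{align*}
Choosing first $\kappa$ and then $\eps$ small makes $m$ as small as we wish.
\end{proof}

\begin{lemma}[Adding a fixed function]\label{lem:adding}
Let $v$ be a piecewise solution, $f\in\cC$, $T,\eta>0$ and $w=v+1_{[0,T]}f$.
\begin{enumerate}[(a)]
\item There are a piecewise solution $a$ with $I(a)\leq I(w)+1$ and an $\eta$-small tame field $r$ such that $|a-w|\leq r$, and $Da\geq Dv-r-\eta$ on $[0,T)$.
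\item Let $\cE$ be local and let $O\subseteq X$ be an open neighborhood of $\supp f$. There is a piecewise solution $a$ with $I(a)\leq C(I(w)+1)$ such that $a-w$ is $\eta$-small and $Da=Dv$ outside $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Let $0<\beta<\eta$. By Lemma~\ref{lem:interpolation} and \eqref{eq:riemann} there is a grid $\rho$, containing $T$ and the grid of $v$, such that $a=w^\rho$ satisfies $I(a)\leq I(w)+1$ and $y=a-w$ is $\beta$-small. For $t<T$ the function $Da(t)-Dv(t)$ equals $-y(t+)$ if $t\in\rho$ and vanishes otherwise. Let $s=(|y|-\beta)_+$. Shifting a potential over $0$ to the left does not increase its cost. Hence $c(R_0^\rho s(\cdot+h)|0)\leq C\beta$ for all $h>0$. By \eqref{eq:energy} the cost of $R_0^\rho q$ depends continuously on the values $q(t)\in L^2(\mu)$, $t\in\rho$. So the bound persists for the right limits $s(\cdot+)$, and $r=|y|+R_0^\rho s(\cdot+)$ has the required properties when $\beta$ is small.

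(b): For $t\leq T$ consider $\ell(t)=\cE'(w(t),\cdot)-\cE'(v(t),\cdot)\in V'$. By locality $\ell(t)$ vanishes on all $h\in\cC$ whose support misses $\supp f$. We claim that it vanishes on every $h\in V$ with $h=0$ a.e.\ on $O$. Choose $h_n\in\cC$ with $h_n\to h$, and $\chi\in\cC$ with $0\leq\chi\leq1_O$ and $\chi=1$ near $\supp f$. The truncations of $h_n$ at $\pm k(1-\chi)$ lie in $\cC$, vanish near $\supp f$ and are bounded in $V$. They converge to $(h\wedge k)\vee(-k)$ in $L^2(\mu)$ and hence weakly in $V$. The latter functions converge weakly to $h$ as $k\to\infty$, which proves the claim.

By reflexivity and the Hahn--Banach theorem, $\ell(t)$ lies in the closure of $\cC_O=\{g\in\cC\mid\supp g\subseteq O\}$ in $V'$. Let $\beta\in(0,1)$. As $\ell$ is piecewise uniformly continuous, there is a step function $g\colon[0,T]\to\cC_O$ with $\av{\ell(t)-g(t)}_{V'}\leq\beta$. Thus
\begin{equation}\label{eq:ell}
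|(\ell(t)-g(t))(h)|\leq\beta\,(2+\cE(h)+\av{h}^2),\qquad h\in V.
\end{equation}
For $0=t_0<\dots<t_n=T$ let $\gamma(t)=\int_t^{t_{k+1}}g$ on $(t_k,t_{k+1}]$ and $\gamma=0$ elsewhere. We take the mesh so small that $|\gamma|\leq\beta$ and $I(\gamma)\leq\beta$. Let $a$ be the piecewise solution for which $Da-Dv$ equals $f$ at time $T$, equals $\int_{t_k}^{t_{k+1}}g$ at $t_k<T$, and vanishes at all other times. Then $Da=Dv$ outside $O$. The field $r=a+\gamma-w$ has no jumps, vanishes on $[T,\infty)$ and satisfies
\begin{equation}\label{eq:rdot}
\as{\dot r,h}=\cE'(a,h)-\cE'(w,h)+(\ell-g)(h)\quad\text{on }[0,T].
\end{equation}
Inserting $h=r$ yields
$$\frac12\av{r(s)}^2+\int_s^TB(a,w)\,dt=\int_s^T\big(\cE'(w,\gamma)-\cE'(a,\gamma)+(g-\ell)(r)\big)dt.$$
Let $Z=\sup_s\av{r(s)}^2+\int_0^TB(a,w)\,dt$. By \eqref{eq:A3} we have $I(a)+I(r)\leq C(I(w)+Z+1)$. So \eqref{eq:A1} and \eqref{eq:ell} give
$$Z\leq C\big(\kappa+\beta(1+T)\big)(I(w)+Z+1)+C_\kappa\beta.$$
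Hence $Z\to0$ as $\beta\to0$, and then $I(r)\to0$ by \eqref{eq:A3}. By \eqref{eq:rdot}, \eqref{eq:A2} and \eqref{eq:ell}, the assumption of Lemma~\ref{lem:cap}~(c) holds with a constant that tends to zero. Therefore $\Cp(r)\to0$, and $a-w=r-\gamma$ is $\eta$-small for small $\beta$.
\end{proof}

\section{Hedging}\label{sec:hedging}

In this section we bound expectations by martingales that are pieced together from finitely many piecewise solutions.

\subsection{Strategies and prices}

For a grid $\pi$ let $\ID_\pi\subseteq\ID$ consist of the step paths that jump only at times in $\pi$. A {\em stopping time} is a map $\tau\colon\ID_\pi\to\pi$ such that the validity of $\tau\leq t$ depends only on $\omega|_{[0,t]}$. No measurability is required. Stopping times and {\em payoffs} $G\colon\ID_\pi\to\R$ are always given for all fine grids $\pi$, and we suppress $\pi$ in the notation. Along a path we abbreviate $w(t)(\omega_t)$ by $w(t)$. For a piecewise solution $v$ we let
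$$[v]_s^t=v(t)-v(s)+\sum_{s\leq t'<t}Dv(t').$$
If $z$ is a potential over $v$, then
\begin{equation}\label{eq:gain}
[v+z]_s^t\geq[v]_s^t+z(t)-z(s).
\end{equation}

\begin{definition}[Strategies]
A {\em strategy} $\Sigma$ of {\em size} $L\in\N$ consists of
\begin{itemize}
\item a set $\cQ$ of at most $L$ piecewise solutions $v$ with $I(v)\leq L$, which does not depend on $\pi$,
\item stopping times $0=\tau_0\leq\dots\leq\tau_L=\max\pi$, the {\em exchange times},
\item {\em holdings} $v_0,\dots,v_{L-1}\in\cQ$, where $v_i$ is determined by $\omega|_{[0,\tau_i]}$.
\end{itemize}
Its {\em gain} is $W_\Sigma=\sum_{i<L}[v_i]_{\tau_i}^{\tau_{i+1}}$. For a field $r\geq0$ we let $r_\Sigma=\sum_{i\leq L}r(\tau_i)$.
\end{definition}

Any stopping time can be inserted among the exchange times. This increases the size by one, preserves $W_\Sigma$ and does not decrease $r_\Sigma$.

\begin{lemma}[Gains are martingales]\label{lem:martingale}
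Let $G\in\cH$ and $u\in\cA$. Assume that $\pi$ contains the times of $G$ and the grids of all $v\in\cQ$. If $G\leq u(\omega_0)+W_\Sigma$ on $\ID_\pi$, then $\IE G\leq u$.
\end{lemma}

\begin{proof}
Let $s<t$ be consecutive points of $\pi$. The gain between them is
$$v(t)(\omega_t)-(P_{t-s}v(t))(\omega_s),$$
where $v$ is determined by $\omega|_{[0,s]}$. Since $P_{t-s}$ preserves order and commutes with constants, downward induction shows that $f_k$ in \eqref{eq:recursion} is at most $u(x_0)$ plus the gain up to time $t_k$.
\end{proof}

For the rest of this section we fix $F\in\cH$.

\begin{definition}[Hedges and prices]
A {\em hedge} for a payoff $G$ consists of a strategy $\Sigma$, a tame field $r\geq0$, called the {\em debt}, and $e\in\cA$, called the {\em extra capital}, such that for all fine grids $\pi$
$$G\leq(\IE F+e)(\omega_0)+W_\Sigma+r_\Sigma\quad\text{on }\ID_\pi.$$
The {\em price} $\Pi(G)$ is the infimum of all $\delta>0$ with the following property: there is $L$ such that for each $\eta>0$ the payoff $G$ has a hedge of size $L$ with $\eta$-small debt and $\av{e}_*\leq\delta$.
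\end{definition}

Clearly, $\Pi$ is monotone and $\Pi(G+c)\leq\Pi(G)+c$ for constants $c\geq0$.

\begin{lemma}\label{lem:start}
$\Pi(F)=0$.
\end{lemma}

\begin{proof}
Let $\delta>0$ and let $f_0,\dots,f_n$ be as in \eqref{eq:recursion}. The sections $f_{k+1}(x_0,\dots,x_k,\cdot)$ form a relatively compact subset of $\cA$, so they have a finite $\delta$-net in $\R+\cV$. At time $t_k$ we pick an element $c+g$ of the net within $\delta$ of the current section, and we hold $1_{[0,t_{k+1}]}(t)P_{t_{k+1}-t}g$ until $t_{k+1}$. The gain in this period is at least $f_{k+1}-f_k-2\delta$. After $t_n$ we hold $0$. This is a hedge without debt and with $e=2n\delta$.
\end{proof}

The next lemma allows us to buy future payments $s(\tau_i)$ without abandoning a given strategy.

\begin{lemma}[Options]\label{lem:option}
Let $\cQ$ and $L$ be as in the definition of a strategy, let $s\geq0$ be tame with $\Cp(s)<\infty$, and let $\eta>0$. There are tame fields $\hat s,r'\geq0$, with $r'$ being $\eta$-small, such that the following holds. Let $\Sigma$ be a strategy of size $L$ with holdings in $\cQ$, and let $\tau$ be a stopping time that always equals one of the exchange times. Then there is a strategy $\Sigma'$, whose exchange times include those of $\Sigma$, with
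$$W_{\Sigma'}+r'_{\Sigma}\geq W_\Sigma+\sum_{i:\,\tau_i\geq\tau}s(\tau_i)-\hat s(\tau).$$
The size of $\Sigma'$ and $\Cp(\hat s)$ are bounded in terms of $L$ and $\Cp(s)$ only. The bound for $\Cp(\hat s)$ tends to zero with $\Cp(s)$.
\end{lemma}

\begin{proof}
Let $s_L=s$. For $i=L-1,\dots,0$ and $v\in\cQ$ let
$$z_{i,v}=R_v^{\rho_i}s_{i+1},\qquad s_i=s+\sum_{v\in\cQ}z_{i,v}.$$
We put $\hat s=\sum_is_i$ and $r'=\sum_{i,v}(s_{i+1}-z_{i,v})_+$. Lemma~\ref{lem:cap} and \eqref{eq:Iz} bound $\Cp(\hat s)$ and $I(v+z_{i,v})$ as claimed, for any choice of grids $\rho_i$. By Lemma~\ref{lem:interpolation}~(c) we can choose the grids one after the other such that $r'$ is $\eta$-small. Let $\Sigma'$ hold $v_i+z_{i,v_i}$ instead of $v_i$ whenever $\tau_i\geq\tau$. By \eqref{eq:gain} the gain in such a period changes by at least
$$s_{i+1}(\tau_{i+1})-r'(\tau_{i+1})-s_i(\tau_i)+s(\tau_i).$$
Summation yields the claim.
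\end{proof}

\begin{proposition}[Small debts are harmless]\label{prop:debt}
For all $L$ and $\delta>0$ there is $\eta>0$ with the following property. If $G$ has one hedge of size $L$ with $\eta$-small debt and extra capital $e$, then $\Pi(G)\leq\av{e}_*+\delta$. Moreover,
\begin{equation}\label{eq:price}
\av{(\IE G-\IE F)_+}_*\leq\Pi(G),\qquad G\in\cH.
\end{equation}
\end{proposition}

\begin{proof}
Let $r$ be the debt. We apply Lemma~\ref{lem:option} with $s=(r-\eta)_+$ and $\tau=0$. It yields hedges for $G$ of bounded size with arbitrarily small debt $r'$ and extra capital $e'=e+\hat s(0)+(L+1)\eta$. If $\eta$ is small in terms of $L$ and $\delta$, then $\av{e'}_*\leq\av{e}_*+\delta$ by Lemma~\ref{lem:cap}~(b).

Now let $G\in\cH$. Fix a grid $\pi$ on which the given hedge is valid and which contains the times of $G$ and the grids of $\cQ$. In the proof of Lemma~\ref{lem:option} take $\rho_i=\pi$ for all $i$. The bound on $e'$ is unaffected, and $r'$ vanishes on $\pi$. So Lemma~\ref{lem:martingale} gives $\IE G\leq\IE F+e'$. Since $\delta$ is arbitrary, \eqref{eq:price} follows.
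\end{proof}

\subsection{Removing exceptional events}

An {\em upcrossing} of a crossing pair is an interval $[s,t]$ with $\psi(\omega_s)=0$ and $\varphi(\omega_t)=1$. For $A\subseteq X$ let
$$\cp(A)=\inf\{\cE_1(f)\mid f\geq1\text{ a.e.\ on an open neighborhood of }A\}.$$
This is a countably subadditive Choquet capacity, see \cite[Section~5]{SZ}.

\begin{proposition}\label{prop:events}
Let $\Pi(G)<\delta$, let $M,T,\eps>0$ and let $K\subseteq X$ be compact. Then $\Pi(G+M1_E)<\delta$ for each of the following events $E$.
\begin{enumerate}[(a)]
\item There are $N$ disjoint upcrossings of a given crossing pair in $[0,T]$, where $N$ is large enough.
\item $d(\omega_t,\omega_\tau)>\eps$ for some $t\in[\tau,\tau+\theta]$. Here $\tau\leq T$ is any stopping time, and $\theta>0$ is small enough, independently of $\tau$.
\item $\omega_s\notin K'$ and $\omega_t\in K$ for some $s\leq t\leq T$, where $K'\subseteq X$ is a large enough compact set.
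\item $\omega_t\in O$ for some $t\leq T$, where $O\subseteq X$ is open and $\cp(O)$ is small enough.
\item $\sigma\leq T$, $\omega_\sigma\in K$ and $d(\omega_\sigma,\omega_\tau)\geq4\eps$. Here $\cE$ is assumed to be local, $\tau\leq T$ is any stopping time and $\sigma=\inf\{t>\tau\mid d(\omega_t,\omega_\tau)>\eps\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\beta>0$ and $L$ such that $G$ has hedges of size $L$ with arbitrarily small debt and $\av{e}_*\leq\delta-3\beta$. In each case we turn any such hedge into a hedge for $G+M1_E$. We keep all exchange times, add at most $\beta$ to $\av{e}_*$, and add to the debt a field that can be made arbitrarily small. The new size $L'$ depends neither on the given hedge nor on how small this field is. This suffices, because we can make our choices in the following order. First we take $\eta$ for $L'$ and $\beta$ from Proposition~\ref{prop:debt}. Then we fix a hedge whose debt is much smaller than $\eta$. Only then we choose $\theta$, $K'$ or $O$.

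(a): Let $\eps'>0$ and $N'=\lceil M/\eps'\rceil$. We put $s_L=0$ and proceed downwards in $i$. For $v\in\cQ$ let $y^{i,v}=R_v^\rho s_{i+1}$ with some grid $\rho$. Let $z_0^{i,v},\dots,z_{2N'}^{i,v}$ be the potentials over $v+y^{i,v}$ from Lemma~\ref{lem:crossing} with parameters $\eps'$ and $N'$, and let
$$s_i=\sum_{v\in\cQ}\big(y^{i,v}+z_0^{i,v}\big).$$
By Lemmas~\ref{lem:cap} and~\ref{lem:crossing}, all costs and $\Cp(s_0)$ tend to zero as $\eps'\to0$, uniformly in $\cQ$ and the grids. We fix $\eps'$ such that the costs are at most $1$ and $\av{s_0(0)}\leq\beta$. By Lemma~\ref{lem:interpolation}~(c) the grids can be chosen successively such that the sum $r'$ of all residuals is arbitrarily small.

In the period $[\tau_i,\tau_{i+1}]$ we replace the holding $v$ by $v+y^{i,v}+z_j$, where $z_j=z_j^{i,v}$ and initially $j=0$. If $j<2N'$ is even, we wait for a time $t\leq T$ with $\varphi(\omega_t)=1$. We then pass to $j+1$ if $z_{j+1}(t)+\eps'\leq M$, and to $2N'$ otherwise. If $j$ is odd, we pass to $j+1$ as soon as $\psi(\omega_t)=0$. Up to the error $r'(t)$, the old holding exceeds the new one by at least $\eps'$, $M$ or $0$, respectively. Up to such errors, \eqref{eq:gain} therefore shows that the gain in the period changes by at least $s_{i+1}(\tau_{i+1})-s_i(\tau_i)$, and by an additional $M$ if the period contains $N'$ disjoint upcrossings in $[0,T]$. For $N\geq L(N'+1)$ there is such a period on $E$. We add $s_0(0)$ to the capital and a fixed multiple of $r'$ to the debt.

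(b): Let $(x_j)$ be a finite $\eps/4$-net of $X_\dagger$. Choose nonnegative $f_j\in\R+\cC$ with $f_j=0$ on $\{d(\cdot,x_j)\leq\eps/4\}$ and $f_j=M$ on $\{d(\cdot,x_j)\geq\eps/2\}$. For $v\in\cQ$, Lemma~\ref{lem:adding}~(a) with $f_j-f_j(\dagger)$, horizon $T+1$ and a small $\eta'\leq\beta$ gives piecewise solutions $a_{v,j}$ and small fields, whose sum we call $r'$. Let $\rho$ be a common grid of all $v$ and $a_{v,j}$, and let $\theta<1$ be smaller than all gaps of $\rho$.

Let $\sigma$ be the first time in $\pi\cap[\tau,\tau+\theta]$ with $d(\omega_\sigma,\omega_\tau)>\eps$, or the last point of this set if there is none. At time $\tau$ pick $j$ with $d(\omega_\tau,x_j)\leq\eps/4$. During $[\tau,\sigma]$ we hold $a_{v,j}$ whenever the given strategy holds $v$. The interval $[\tau,\sigma)$ contains at most one point of $\rho$. We make $\tau$, $\sigma$ and this point (or $\sigma$, if it does not exist) exchange times. Up to $\eta'$ and values of $3r'$ at exchange times, the gain increases by at least $f_j(\omega_\sigma)-f_j(\omega_\tau)\geq M1_E$.

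(c): Choose $f\in\cC$ with $f\geq1_K$. Let $\hat s$ be given by Lemma~\ref{lem:option} for $\cQ$, the size $L+2$ and $s=1_{[0,T]}Mf$. Since $\cE$ is regular, there is a step field $w$ with values in $\cC$ such that $\hat s-w$ is as small as we wish. Let $K'$ contain the supports of its values. Let $\tau$ be the first time with $\omega_\tau\notin K'$ and let $\sigma\geq\tau$ be the first time with $\omega_\sigma\in K$, with the value $\max\pi$ if there is no such time. We make both exchange times. For fine $\pi$ we have $w(\tau)=0$, so $\hat s(\tau)$ is covered by adding $|\hat s-w|$ to the debt. As $s(\sigma)\geq M1_E$, Lemma~\ref{lem:option} yields the hedge.

(d): Choose $f\in\cV$ with $f\geq1_O$ everywhere and $\cE_1(f)$ small. We make the first visit to $O$ an exchange time and add $1_{[0,T]}Mf$ to the debt. This field is small by Lemma~\ref{lem:cap}~(c).

(e): Let $(x_j)$ be a finite $\eps$-net of $X_\dagger$ and $O_j=\{x\in X\mid d(x,x_j)>2\eps\}$. Choose nonnegative $f_j\in\cC$ with support in $O_j$ and $f_j=M$ on $K\cap\{d(\cdot,x_j)\geq3\eps\}$. Let $a_{v,j}$ be given by Lemma~\ref{lem:adding}~(b). At time $\tau$ pick $j$ with $d(\omega_\tau,x_j)\leq\eps$, and hold $a_{v,j}$ instead of $v$ during $[\tau,\sigma\wedge T]$. On $[\tau,\sigma)$ the path stays outside $O_j$, where $Da_{v,j}=Dv$. Up to values of a small tame field at exchange times, the gain thus increases by $f_j(\omega_{\sigma\wedge T})\geq M1_E$.
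\end{proof}

\section{The process and its potential theory}\label{sec:paths}

We use some standard facts on $\ID$, see \cite[Sections~3.5 and~3.6]{EK86}. If $\omega^n\to\omega$ and $t_n\to t$, then all cluster points of $\omega^n_{t_n}$ lie in $\{\omega_t,\omega_{t-}\}$. Each jump of $\omega$ is a limit of jumps of $\omega^n$. A sequence is relatively compact if for all $\eps,T>0$ there is $\theta>0$ such that, for all but finitely many of its members, $[0,T]$ is covered by consecutive intervals $[s,t)$ of length at least $\theta$ on which the oscillation is at most $\eps$.

\subsection{Regularity of paths}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S,F,M,\delta$ be as in Definition~\ref{def:tight}. Let $(K_m)$ be an increasing sequence of compact sets whose interiors cover $X$. Starting from Lemma~\ref{lem:start}, we apply Proposition~\ref{prop:events} repeatedly to obtain sets $E_1,E_2,\dots$ of step paths with
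\begin{equation}\label{eq:events}
\Pi\Big(F+M\sum_{i\leq n}1_{E_i}\Big)<\frac\delta2,\qquad n\in\N.
\end{equation}
We choose them in rounds, and denote by $\cG_m$ the set of step paths that lie in none of the sets from the first $m$ rounds. In round $m$ let $\eps=1/m$, $\sigma_0=0$ and $\sigma_{i+1}=\inf\{t>\sigma_i\mid d(\omega_t,\omega_{\sigma_i})>\eps\}$.

1. By compactness there are finitely many crossing pairs such that for any two points at distance at least $\eps$, one of the pairs has $\varphi=1$ at one point and $\psi=0$ at the other. We apply (a) to these pairs with $T=m$. Each interval $[\sigma_i,\sigma_{i+1}]\subseteq[0,m]$ is an upcrossing or a downcrossing of one of them, and between two downcrossings lies an upcrossing. Hence there is $N$ with $\sigma_N>m$ on $\cG_m$.

2. We apply (b) to $\tau=\sigma_i\wedge m$ for $i<N$. This gives $\theta>0$ such that on $\cG_m$ we have $\sigma_{i+1}>\sigma_i+\theta$ whenever $\sigma_i\leq m$.

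3. For each of the first $m$ elements $s$ of $S$ we apply (b) to $\tau=(s-\theta/2)_+$. This is possible because $\theta$ in (b) does not depend on $\tau$. So the paths in $\cG_m$ oscillate by at most $2\eps$ on a fixed neighborhood of $s$.

4. We apply (c) with $K=K_m$ and $T=m$, and obtain a compact set $K_m'$.

5. If $\cE$ is local, we apply (e) with $K=K_m$, $T=m$ and $\tau=\sigma_i\wedge m$ for $i<N$. A jump of size at least $5\eps$ can occur only at some $\sigma_{i+1}$, and then $d(\omega_{\sigma_{i+1}},\omega_{\sigma_i})\geq4\eps$. So up to time $m$ no path in $\cG_m$ makes such a jump into $K_m$.

Let $\cK=\bigcap_m\overline{\cG_m}$. By Step 2 every sequence $\omega^m\in\cG_m$ is relatively compact, and its cluster points lie in $\cK$. In particular, $\cK$ is compact. By Step 3 its paths have no jumps in $S$. Suppose that $\omega\in\cK\setminus\Omega$. Then for some $m$ there are continuity points $s<t<m$ of $\omega$ with $\omega_s\notin K_m'$ and $\omega_t$ in the interior of $K_m$. These conditions hold for all paths near $\omega$, which contradicts Step 4. Thus $\cK\subseteq\Omega$. In the local case Step 5 excludes jumps into $X$, so $\cK\subseteq\Omega_c$.

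Finally, let $G\in\cH_S$ satisfy $G\leq F+M$, and $G\leq F$ on $\cK$. The function $G-F$ is continuous at each point of $\cK$. Hence $G\leq F+\delta/2$ on some $\cG_m$, since otherwise a cluster point of violating paths $\omega^m\in\cG_m$ would give a contradiction. Therefore $G\leq F+\delta/2+M\sum_{i\leq n}1_{E_i}$ on all step paths for some $n$. Now \eqref{eq:events} and \eqref{eq:price} yield $\av{(\IE G-\IE F)_+}_*\leq\delta$.
\end{proof}

\subsection{Exceptional sets}

For $0\leq g\in\cC$ and a grid $\pi$ let $z_{g,\pi}=R_0^\pi(1_{[0,\max\pi]}g)$. Downward induction and the Markov property show
\begin{equation}\label{eq:snell}
z_{g,\pi}(t)\leq\IE\Big[\max_{s\in\pi,\,s\geq t}g(\omega_{s-t})\Big],\qquad t\leq\max\pi.
\end{equation}

\begin{theorem}[Characterization of exceptional sets]\label{thm:polar}
For any $A\subseteq X$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\cp(A)=0$.
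\item $\IE$ is tight on $\{\omega\in\Omega\mid\omega_t\notin A\text{ and }\omega_{t-}\notin A\text{ for all }t\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): In round $m$ of the previous proof we also apply Proposition~\ref{prop:events}~(d) to an open set $O_m\supseteq A$ of small capacity. Before time $m$ the paths in $\cK$ and their left limits then lie in the closed set $X_\dagger\setminus O_m$.

(ii) $\Rightarrow$ (i): By countable subadditivity we may assume $A\subseteq U$ for an open set $U$ with $1_U\leq\varphi$ for some $\varphi\in\cC$. Let $\cK_m$ be the compact set for $F=0$, $M=1$, $\delta=1/m$ and $S$ the nonnegative rationals. The closure $Y_m$ of $\{\omega_t\mid\omega\in\cK_m,\ t\leq1\}$ consists of values and left limits of paths in $\cK_m$. Hence $O_m=U\setminus(Y_1\cup\dots\cup Y_m)$ is an open neighborhood of $A$.

Choose $g_n\in\cC$ with $0\leq g_n\nearrow1_{O_m}$, and grids $\pi_n\ni1$ increasing to $S\cap[0,1]$. The functions $G_n=\max_{s\in\pi_n}g_n(\omega_s)$ vanish on $\cK_m$. So $h_m=\sup_n\IE G_n$ satisfies $\av{h_m}_*\leq1/m$. By \eqref{eq:snell} we have $z_{g_n,\pi_n}(t)\leq h_m$ for rational $t$, and hence a.e.\ for every $t$. Since $g_n\leq\varphi$, Lemma~\ref{lem:cap} bounds the cost of $z_{g_n,\pi_n}$ independently of $n$ and $m$. By Jensen's inequality the means $\int_0^1z_{g_n,\pi_n}(t)\,dt$ are therefore bounded in $V$, uniformly in $n$ and $m$. Let $e_m$ be a weak cluster point as $n\to\infty$. For $k\leq n$ we have $z_{g_n,\pi_n}(t)\geq T_{t'-t}g_k$, where $t'$ is the next point of $\pi_n$. Thus $1_{O_m}\leq e_m\leq h_m$.

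It follows that $e_m\to0$ weakly in $V$. By Mazur's lemma finite convex combinations of the $e_m$ tend to zero in norm. Each of them is at least $1$ on some $O_m$, so $\cp(A)=0$.
\end{proof}

\subsection{Hitting probabilities and criticality}

Suppose that the indicator function of $E\subseteq\Omega$ is the limit on $\Omega$ of an increasing sequence $F_n\in\cH$. We define $\IP_x(E)=\sup_n\IE_xF_n$. By Corollary~\ref{cor:daniell} another such sequence gives the same value for a.e.\ $x$. For open $O\subseteq X$ the event
$$H_O=\{\omega\in\Omega\mid\omega_t\in O\text{ for some }t\geq0\}$$
is of this type, by the right-continuity of paths.

We recall the following from \cite{SZ}. The extended form $\cE_e$ is the lower semicontinuous relaxation of $\cE$ with respect to local convergence in measure. A measurable function $h\geq0$ is {\em excessive} if $\cE(f\wedge h)\leq\cE(f)$ for all $f$. Equivalently, the same holds for $\cE_e$ \cite[Proposition~3.10]{SZ}, or $(T_t)$ leaves $\{f\in L^2(\mu)\mid f\leq h\}$ invariant \cite[Theorem~3.4]{CG03}. The form is {\em critical} if and only if $\cE_e(1)=0$ \cite[Theorem~4.17]{SZ}. It is {\em irreducible} if $\cE(1_Af)\leq\cE(f)$ for all $f$ forces $A$ to be null or co-null. In this case $\cE_e$ vanishes only on constants, and $\cE$ is either critical or subcritical \cite[Theorem~3.15 and Corollary~4.18]{SZ}. If $\cE$ is subcritical, each relatively compact open set $O$ has an {\em equilibrium potential}. This is an excessive function $e_O\leq1$ of finite energy that minimizes $\cE_e$ on $\{f\mid f\geq1\text{ on }O\}$ \cite[Corollary~5.4]{SZ}.

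\begin{theorem}[Hitting probabilities]\label{thm:hitting}
\begin{enumerate}[(a)]
\item For open $O\subseteq X$ the function $\IP(H_O)$ is the smallest excessive function that is at least $1$ a.e.\ on $O$. If $\cE$ is subcritical and $O$ is relatively compact, it is an equilibrium potential of $O$.
\item Let $\cE$ be irreducible and let $X$ have more than one point. Then $\cE$ is critical if and only if $\IP(H_O)=1$ a.e.\ for all nonempty open $O\subseteq X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a): Choose $g_n\in\cC$ with $0\leq g_n\nearrow1_O$ and $g_{n+1}=1$ on $\supp g_n$, and grids $\pi_n$ increasing to the nonnegative rationals. Let $F_n=\max_{s\in\pi_n}g_n(\omega_s)$ and $z_n=z_{g_n,\pi_n}$. If $\tau$ is the first visit to $\{g_{n+1}=1\}$, then $F_n\leq z_{n+1}(0)+[z_{n+1}]_0^\tau$ on $\ID_{\pi_{n+1}}$. With \eqref{eq:snell} and Lemma~\ref{lem:martingale} we get $z_n(0)\leq\IE F_n\leq z_{n+1}(0)$. So $z_n(0)$ increases to $h=\IP(H_O)$, and $1_O\leq h\leq1$.

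For rational $t$ we have $T_tz_n(0)\leq z_m(0)\leq h$ as soon as $m\geq n$ and $t+\pi_n\subseteq\pi_m$. If $f\in L^2(\mu)$ and $f\leq h$, this gives $T_tf=\lim_nT_t(f\wedge z_n(0))\leq h$. By continuity in $t$ the function $h$ is excessive. Downward induction along $\pi_n$ shows that each excessive function above $1_O$ dominates $z_n$, and hence $h$. In the subcritical case $h\leq e_O$, so $\cE_e(h)=\cE_e(e_O\wedge h)\leq\cE_e(e_O)$.

(b): If $\cE$ is critical, then $\cE_e(h)=\cE_e(1\wedge h)\leq\cE_e(1)=0$. So $h$ is constant, and thus equal to $1$.

Conversely, suppose that all hitting probabilities equal $1$ and that $\cE$ is not critical. By (a) we have $\cE_e(1)<\infty$, and $\cE_e(1)\leq\cE_e(f)$ whenever $f\geq1$ on a nonempty open set. Choose $\chi\in\cC$ that equals $0$ on one nonempty open set and $1$ on another. Inequality \eqref{eq:smooth} passes to the relaxation $\cE_e$. We apply it to $f=1-\lambda/2$ and $g=\chi-1/2$. Each of the functions $f\pm\lambda g$ equals $1$ on one of the two sets. Using $\cE_e(f)\leq(1-\lambda/2)\cE_e(1)$ we find
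$$2\cE_e(1)\leq(2-\lambda)\cE_e(1)+\kappa\lambda(\cE_e(1)+\cE_e(g)).$$
As $\kappa$ is arbitrary, $\cE_e(1)=0$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Energies of $p$-Laplace type}

Every bilinear Dirichlet form is uniform, by the parallelogram identity. To obtain nonlinear examples we use that \eqref{eq:smooth} and \eqref{eq:convex} are linear in $\cE$ and can be integrated.

\begin{proposition}
Let $\nu$ be a measure and let $p$ be a measurable function with $1<p_-\leq p\leq p_+<\infty$. Assume that $V$ is a vector space and that $\cE(f)=\int\frac1p\Gamma(f,f)^{p/2}d\nu$ on $V$, where $\Gamma$ is a symmetric nonnegative bilinear map into the measurable functions. Then $\cE$ is uniform.
\end{proposition}

\begin{proof}
The $\Delta_2$-condition follows from $p_+<\infty$. It suffices to prove \eqref{eq:smooth} and \eqref{eq:convex} for the function $|\cdot|^p$ and vectors $a,b\in\R^2$, uniformly in $p\in[p_-,p_+]$. By homogeneity let $|a|^p+|b|^p=1$. Then \eqref{eq:smooth} holds since the gradient of $|a|^p$ is uniformly continuous in $(p,a)$ on compact sets. Inequality \eqref{eq:convex} holds since $|a+b|^p+|a-b|^p-2|a|^p$ has a positive minimum on the compact set of those $(p,a,b)$ with $|b|^p\geq\kappa|a|^p$.
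\end{proof}

Our theorems thus apply to the following forms. In each case the domain is the closure of the compactly supported Lipschitz functions with respect to $\av{\cdot}+\av{\cdot}_L$, so that regularity is automatic.
\begin{itemize}
\item $\int\frac1p|\nabla f|^p\,d\mu$ with variable exponent on a weighted Riemannian manifold, cf.\ \cite[Section~6.1]{SZ}. This form is local. In particular, for every $p\in(1,\infty)$ the flow $\partial_tu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ on $\R^d$ is the transition semigroup of a process whose paths are continuous up to their lifetime.
\item $\frac1p\iint|f(x)-f(y)|^p|x-y|^{-d-sp}\,dx\,dy$ on $\R^d$, with $0<s<1$ and $1<p<\infty$.
\item $p$-energies of locally finite weighted graphs, with $1<p<\infty$.
\end{itemize}

\subsection{A form without a c\`adl\`ag process}

The definition of $\IE$ and Lemma~\ref{lem:martingale} do not use uniformity. The next example shows that Theorem~\ref{thm:main} fails at the endpoint $p=1$.

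\begin{example}\label{ex:counter}
Let $X=\{0,1\}$ with the counting measure and $\cE(f)=|f(0)-f(1)|$. This is a reflexive nonlinear Dirichlet form with the $\Delta_2$-condition and $V=C(X)$. There are $F_m\in\cH$ that decrease to $0$ on $\ID$ and satisfy $\IE_xF_m\geq1/2$ for $x\in X$.
\end{example}

\begin{proof}
Under the flow the two values of a function move towards each other, each with unit speed, until they meet. So $T_hf=0$ if $f$ takes the values $h$ and $-h$.

We observe the path at discrete times, starting at $0$. After $j$ changes of position have been observed, we use the time step $h_j=2^{-j-3}$. Then $1$ is always an observation time. Let $F_m$ be the indicator function of the event that at least $m$ changes are observed up to time $1$. It belongs to $\cH$. A c\`adl\`ag path in a finite set jumps only finitely often in $[0,1]$, so $F_m\searrow0$.

We start with capital $1/2$. In each step we win $h_j$ if the position changes and lose $h_j$ otherwise, and we stop at time $1$ or at the $m$-th change. By the first paragraph these amounts are gains of piecewise solutions. The final capital is at most $1/2-t+2\sum_jh_j=1-t$, where $t$ is the time at which we stop. Hence it is at most $F_m$. Since $P_tf|_X$ does not depend on $f(\dagger)$, only paths in $X$ matter. The induction in Lemma~\ref{lem:martingale}, applied to $-F_m$, gives $\IE_xF_m\geq1/2$.
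\end{proof}

\appendix

\section{Inequalities for uniform functionals}\label{app:uniform}

Convexity and the $\Delta_2$-condition imply $\cE(f+g)\leq C(\cE(f)+\cE(g))$ and $\cE(\lambda f)\leq C_\lambda\cE(f)$.

\begin{lemma}\label{lem:uniform}
Let $\cE$ be uniform.
\begin{enumerate}[(a)]
\item For $f,h\in V$ the derivative $\cE'(f,h)=\lim_{\lambda\to0}\lambda^{-1}(\cE(f+\lambda h)-\cE(f))$ exists and is linear in $h$. For each $\kappa>0$ and all $f,g,h\in V$
\begin{align}
|\cE'(f,h)|&\leq\kappa\cE(f)+C_\kappa\cE(h),\label{eq:A1}\\
|\cE'(f,h)-\cE'(g,h)|&\leq\kappa(\cE(g)+\cE(h))+C_\kappa B(f,g),\label{eq:A2}\\
\cE(f-g)&\leq\kappa\cE(g)+C_\kappa B(f,g).\label{eq:A3}
\end{align}
\item $V$ is a reflexive Banach space, and $f\mapsto\cE'(f,\cdot)$ is continuous from $V$ to $V'$.
\item If $f\in V$, $f_n\to f$ in $L^2(\mu)$ and $\limsup_n\cE(f_n)\leq\cE(f)$, then $f_n\to f$ in $V$.
\end{enumerate}
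\end{lemma}

\begin{proof}
(a): The one-sided derivative of a convex function is sublinear in the direction. By \eqref{eq:smooth} it is odd, hence linear. Inequality \eqref{eq:A1} follows from $\cE'(f,h)\leq\lambda^{-1}\cE(f+\lambda h)$ with large $\lambda$. Next we add the inequalities
\begin{align*}
\cE(g+\lambda h)&\geq\cE(f)+\cE'(f,g-f+\lambda h),\\
\cE(f)&\geq\cE(g)+\cE'(g,f-g),\\
\cE(g-\lambda h)&\geq\cE(g)-\lambda\cE'(g,h)
\end{align*}
and obtain
$$\lambda(\cE'(f,h)-\cE'(g,h))\leq\cE(g+\lambda h)+\cE(g-\lambda h)-2\cE(g)+B(f,g).$$
Together with \eqref{eq:smooth} this gives \eqref{eq:A2}. For $k=(f-g)/2$ convexity yields $\cE(f)+\cE(g)-2\cE(g+k)\leq B(f,g)/2$. By \eqref{eq:convex} we get $\cE(k)\leq C\kappa(\cE(g)+\cE(k))+C_\kappa B(f,g)$, which implies \eqref{eq:A3}.

(b): Completeness follows from the lower semicontinuity of $\cE$. Let $\av{f_n}_L,\av{g_n}_L\leq1$ and $\av{(f_n+g_n)/2}_L\to1$. The $\Delta_2$-condition implies $\cE((f_n+g_n)/2)\to1$, see \cite[Lemma~A.8]{SZ}. Then \eqref{eq:convex} gives $\av{f_n-g_n}_L\to0$. So $\av{\cdot}_L$ is uniformly convex, and $V$ is a closed subspace of a product of two reflexive spaces. By \eqref{eq:A1} we have $\cE'(f,\cdot)\in V'$. If $f_n\to f$ in $V$, then $B(f_n,f)\to0$ by \eqref{eq:A1}, and continuity follows from \eqref{eq:A2}.

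(c): Lower semicontinuity and convexity imply $\cE(f_n)+\cE(f)-2\cE((f_n+f)/2)\to0$. Now apply \eqref{eq:convex}.
\end{proof}

\end{document}
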